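\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teor}{Theorem}[section]
\newtheorem{propo}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem*{teoremA}{Theorem A}
\newtheorem*{teoremB}{Theorem B}
\newtheorem*{teoremC}{Theorem C}

\newcommand{\com}{\mathbb{C}}
\newcommand{\wcom}{\widehat{\mathbb{C}}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ent}{\mathbb{Z}}
\newcommand{\cercle}{\mathbb{S}^1}

\title{\bf Tongues of Degree 4 Blaschke Products without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\noindent\small We give a short proof of the theorem of Canela, Fagella and Garijo on the topology of the tongues of the family $B_a(z)=z^3\frac{z-a}{1-\bar az}$. We use a periodic point as a coordinate in place of the argument of $a$, and show that the multiplier has no critical point with value in $(0,1]$. This takes a partial fraction expansion and the triangle inequality, and it replaces quasiconformal surgery. The same fact describes the bifurcations near the tips, with no algebraic geometry. We also recover the shape of the extended fixed tongue.}

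\vspace{0.5cm}
\textit{Keywords: holomorphic dynamics, Blaschke products, circle maps, tongues, multipliers.}
\end{abstract}

\section{Introduction}

The stable dynamics of a rational map of the Riemann sphere $\wcom$ is governed by its critical points, since every attracting or parabolic cycle attracts one of them. When a family has essentially one free critical orbit, one may therefore hope to describe completely the parameters with an attracting cycle of a given kind. This paper concerns the Blaschke products
\[
B_a(z)=z^3\,\frac{z-a}{1-\bar az}.
\]
For $|a|\geq2$ the map $B_a$ covers the unit circle $\cercle$ twice. Besides the superattracting fixed points $0$ and $\infty$ it has two critical points, which are symmetric with respect to $\cercle$ and merge when $|a|=2$.

Tongues go back to Arnold's work on circle diffeomorphisms. Misiurewicz and Rodrigues \cite{MiRo1,MiRo2} studied them for a family of degree two, the double standard maps. For $B_a$ the definition is as follows. There is a unique degree one map $h_a$ of $\cercle$ which semiconjugates $B_a|_{\cercle}$ to $z\mapsto z^2$ (see \cite{MiRo1,De}). An attracting cycle in $\cercle$ has exactly one point $z_0$ whose immediate basin contains the free critical points, called its \emph{marked point}. The \emph{tongue} $T_\tau$, $\tau\in\real/\ent$, consists of the parameters $|a|\geq2$ for which there is such a cycle with $h_a(z_0)=e^{2\pi i\tau}$. Its boundary is taken relative to $\{|a|\geq2\}$. Our main purpose is to give a simpler proof of the following theorem of Canela, Fagella and Garijo \cite{CFG}.

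\begin{teoremA}
Let $\tau$ be periodic under the doubling map of $\real/\ent$.
\begin{enumerate}[(a)]
\item $T_\tau$ has exactly three connected components, and multiplication by $e^{2\pi i/3}$ permutes them cyclically.
\item In each component exactly one parameter, the \emph{root}, has a superattracting cycle in $\cercle$. The root has modulus $2$.
\item Each component is simply connected.
\item Each component is bounded by two continuous graphs over $|a|$ which have exactly one common point, the \emph{tip}.
\end{enumerate}
\end{teoremA}

The proof in \cite{CFG} adapts the quasiconformal deformation that Dezotti \cite{De} used for double standard maps. It builds a path of parameters along which the multiplier tends to $0$, shows that the path lands, and counts the possible landing points. A separate analysis of parabolic perturbations, modelled on \cite{MiRo1,MiRo2}, then gives the boundary. The uniformization of the double standard tongues by Banerjee, Bhattacharyya and Mukherjee \cite{BBM} is also quasiconformal.

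We obtain all four statements from one function. Given $r=|a|$ and a point $x$ of the circle, we solve for the argument of $a$ which makes $x$ periodic of type $\tau$, and call the multiplier $\Lambda(r,x)$. Proposition~\ref{key} says that $\Lambda$ has no critical point with value in $(0,1]$. Hence every component of $\{\Lambda<1\}$ contains a zero of $\Lambda$, and the implicit function theorem gives the shape of the relevant component. Beyond the definition of $h_a$, the only dynamical result we quote for Theorem~A is the classical Theorem~\ref{fatou}.

The mechanism behind Proposition~\ref{key} is not new. It is Thurston's contraction principle for quadratic differentials, which Epstein \cite{Ep} extended to multiple poles. Levin \cite{Le} used it to prove general transversality theorems for multipliers of non-repelling cycles. Banerjee, Buff, Canela and Epstein \cite{BBCE} used it to prove that the tips of the double standard tongues are regular cusps. Our function $R$ is the analogue of the differentials with double poles in these two papers, and our space $V$ has a counterpart in \cite{BBCE}. We quote none of these results. What we add is a short direct argument which treats attracting cycles, tips and the circle $|a|=2$ at once, and the deduction of the global Theorem~A from it.

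The same proposition shortens the proof of the second result of \cite{CFG}. We keep the index computation given there, which follows Hubbard and Schleicher \cite{HS}. We no longer need Chevalley's theorem or bounds on a complexified parameter space.

\begin{teoremB}
Every parameter close enough to a tip of $T_\tau$ lies in $T_\tau$, in $\partial T_\tau$, or in a hyperbolic component whose maps have two attracting cycles besides $0$ and $\infty$.
\end{teoremB}

The \emph{extension} of a component of $T_0$ is the set of parameters reached from it by a path in $\{|a|>1\}$ along which the attracting fixed point persists in $\cercle$. For completeness we also prove the third result of \cite{CFG}. Here the argument is essentially the original computation in our coordinates.

\begin{teoremC}
The extensions of the three components of $T_0$ are pairwise disjoint. The boundary of each in $\{|a|>1\}$ consists of two disjoint arcs. There is a fixed point of multiplier $1$ along the exterior arc, and one of multiplier $-1$ along the interior arc. A period doubling bifurcation occurs at every point of the interior arc.
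\end{teoremC}

Section~\ref{prelim} sets up the coordinates. Theorem~A is proved in Section~\ref{tongues}, Theorem~B in Section~\ref{tips} and Theorem~C in Section~\ref{extended}.

\section{Preliminaries on the family}\label{prelim}

Write $a=re^{it/3}$ with $r>1$ and $t\in\real$. The rotation by the angle $t/3$ conjugates $B_a$ to
\[
g(z)=g_{r,t}(z)=e^{it}z^3\,\frac{z-r}{1-rz}.
\]
By the uniqueness of $h_a$, we may use $g$ to decide whether $a\in T_\tau$. Set
\[
Q(z)=(z-r)(rz-1),\qquad P(z)=3Q(z)+(r^2-1)z,\qquad \delta(z)=\frac{zg'(z)}{g(z)}=\frac{P(z)}{Q(z)}.
\]
The free critical points $c_\pm$ are the roots of $P=3rz^2-(2r^2+4)z+3r$. Their product is $1$. They are real and distinct if $r>2$, equal to $1$ if $r=2$, and in $\cercle$ if $r<2$.

We regard functions of $z$ as functions of $x$ through $z=e^{ix}$. The map $g|_{\cercle}$ has the lift $f(x)=f_{r,t}(x)=t+2x+2\arg(r-e^{ix})$, with the principal argument, and
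\begin{equation}\label{derivs}
f'=\delta=3-\frac{r^2-1}{r^2+1-2r\cos x},\qquad \partial_tf=1,\qquad \partial_rf=i\,\frac{z^2-1}{Q}.
\end{equation}
Until Section~\ref{extended} we assume $r\geq2$. Then $f'>0$, except that $f'=0$ when $r=2$ and $z=1$. If $r\geq3$ then $f'\geq1$.

We use the following theorem of Fatou and Leau (see \cite[\S\S8 and 10]{Mi}).

\begin{teor}\label{fatou}
Let $g$ be a rational map of degree at least $2$. If $g^n(z)-z$ vanishes to order $m+1\geq2$ at $z_0$, then there are $m$ attracting directions at $z_0$. Each has its own immediate basin, in which the orbits of $g^n$ tend to $z_0$ tangentially to that direction. Every cycle of immediate basins of $g$, attracting or parabolic, contains a critical point of $g$.
\end{teor}

Our map commutes with $z\mapsto1/\bar z$, so an immediate basin which meets $\cercle$ is symmetric and contains both of $c_\pm$ or neither. This is why an attracting cycle in $\cercle$ has exactly one marked point.

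\subsection{The periodic point as a coordinate}

Fix $\tau=k/(2^p-1)$ of exact period $p$ under doubling, and put
\[
F=F_{r,t}=f_{r,t}^{\,p}-2\pi k .
\]
The semiconjugacy $h$ of $g$ has the lift $H=\lim 2^{-n}f^n$, which satisfies $H\circ f=2H$ and $H(x+2\pi)=H(x)+2\pi$.

\begin{lemma}\label{type}
The periodic points $z\in\cercle$ of $g$ with $h(z)=e^{2\pi i\tau}$ are the points $e^{ix}$ with $F(x)=x$. They have exact period $p$.
\end{lemma}

\begin{proof}
We have $H\circ F=2^pH-2\pi k$. If $F(x)=x$, then $H(x)=2\pi\tau$. The period of $e^{ix}$ divides $p$ and is a multiple of the period of $\tau$, so it equals $p$. Conversely, write the given periodic point as $e^{ix}$ with $H(x)=2\pi\tau$. The $F$-orbit of $x$ is finite modulo $2\pi$ and stays in the bounded set $H^{-1}(2\pi\tau)$, so it is finite. Since $F$ is increasing, $F(x)=x$.
\end{proof}

From now on the subscripts $r,t,x$ denote partial derivatives. As in \cite{MiRo1}, we use monotonicity in $t$: from $f'\geq0$ and $\partial_tf=1$ we get $F_t\geq1$. So for each $(r,x)\in[2,\infty)\times\real$ the equation $F_{r,t}(x)=x$ has a unique solution $t=\Theta(r,x)$. (Graphs of this kind, at the critical parameter level, are drawn in the introduction of \cite{De}.) Define
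\[
\Lambda(r,x)=F'_{r,\Theta(r,x)}(x)\geq0 .
\]
Both functions are real analytic. With $\kappa=F_{xt}/F_t$, implicit differentiation gives
\begin{equation}\label{implicit}
\Theta_x=\frac{1-\Lambda}{F_t},\qquad \Lambda_x=F''+\kappa\,(1-\Lambda),\qquad \Lambda_r=F_{xr}-\kappa F_r .
\end{equation}

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $\Theta(r,x+2\pi)=\Theta(r,x)-2\pi$, and $\Lambda$ is $2\pi$-periodic in $x$.
\item Every interval on which $\Lambda(r,\cdot)\leq1$ has length less than $2\pi$.
\item If $\Lambda=1$ and $\Lambda_x=0$ at $(r,x_0)$, then $F''(x_0)=0$ and $\Lambda_{xx}=F'''(x_0)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (a) follows from $f_{r,t-2\pi}(x+2\pi)=f_{r,t}(x)+2\pi$. Statement (b) follows from (a), because $\Theta_x\geq0$ wherever $\Lambda\leq1$.

In (c), let $F=F_{r,\Theta(r,x_0)}$. By \eqref{implicit}, $\Theta(r,x)-\Theta(r,x_0)=O((x-x_0)^3)$, so $\Lambda(r,x)=F'(x)+O((x-x_0)^3)$. Thus $F''(x_0)=0$ and $\Lambda_{xx}=F'''(x_0)$. Write $F(x)=x+b(x-x_0)^{m+1}+\cdots$ with $b\neq0$ and $m\geq2$. Since $p$ is the exact period, Theorem~\ref{fatou} gives $m$ disjoint cycles of immediate basins, each containing $c_+$ or $c_-$. Hence $m=2$, and neither cycle contains both points. If $b$ were negative, these basins would meet $\cercle$, and one of them would contain both $c_+$ and $c_-$. So $b>0$.
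\end{proof}

\section{Topology of the tongues}\label{tongues}

\subsection{The multiplier has no critical points}

\begin{propo}\label{key}
If $0<\Lambda\leq1$ and $\Lambda_x=0$ at $(r,x_0)$, then $r>2$ and $\Lambda_r(r,x_0)\neq0$.
\end{propo}

\begin{proof}
Suppose instead that $r=2$, or that $r>2$ and $\Lambda_r=0$. Let $g=g_{r,\Theta(r,x_0)}$, let $z_j=g^j(e^{ix_0})$, $0\leq j<p$, be the cycle, and let $\lambda\in(0,1]$ be its multiplier. Note that $\delta(z_j)\neq0$.

\medskip
\emph{Step 1: an invariant functional.} For a rational function $u$ with no pole on the cycle, set
\[
g^*u=\frac{u\circ g}{\delta},\qquad Su=F'\sum_{j=0}^{p-1}\frac{u\circ f^j}{(f^j)'},\qquad \ell(u)=(Su)'(x_0)-\kappa\,Su(x_0).
\]
Here $Su$ is a function of $x$ near $x_0$, and $\kappa$ is evaluated at $x_0$. By the chain rule, $Su$ is the variation of $F$ caused by the variation $f'u$ of $f$. So \eqref{derivs} and a telescoping sum give
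\[
S(1/\delta)=F_t,\qquad S\big(i(z^2-1)/P\big)=F_r,\qquad S(g^*u-u)=u\circ F-F'u .
\]
By \eqref{implicit} it follows that
\[
\ell(1/\delta)=0,\qquad \ell\big(i(z^2-1)/P\big)=\Lambda_r,\qquad \ell(g^*u-u)=-u(z_0)\Lambda_x=0 .
\]
Thus $\ell(g^*u)=\ell(u)$, and in particular $\ell(1)=\ell(1/\delta)=0$. Since $P$, $Q$ and $z^2-1$ span the polynomials of degree at most $2$, our assumption implies that $\ell$ vanishes on the space
\[
V=\begin{cases}\{N/P:\ N\in\com[z],\ \deg N\leq2\}&\text{if } r>2,\\ \operatorname{span}\{1,\,1/\delta\}&\text{if } r=2.\end{cases}
\]

\emph{Step 2: partial fractions.} Let $u_y(z)=y/(z-y)$ and $R(y)=\ell(u_y)$. Expanding the definition of $\ell$ gives
\[
\ell(u)=\sum_{j=0}^{p-1}\Big(i\lambda z_j\frac{du}{dz}(z_j)+\beta_ju(z_j)\Big)
\]
for some constants $\beta_j$. Hence $R$ is a rational function with a double pole at each $z_j$ and no other poles. Moreover $R(0)=0$ and $R(\infty)=-\ell(1)=0$.

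Take $y\in\com^*$ which is neither in the cycle nor a critical value. At each of the four points $w\in g^{-1}(y)$, the function $g^*u_y$ has a simple pole with residue $y/(g'(w)\delta(w))=w/\delta(w)^2$. Therefore
\[
v=g^*u_y-\sum_{g(w)=y}\frac{u_w}{\delta(w)^2}
\]
has no poles in $\wcom$ except possibly at $c_\pm$. If $r>2$, these poles are at most simple, so $v\in V$. If $r=2$, then $g(z)-g(1)=O((z-1)^3)$ while $1/\delta$ has a double pole at $1$. So $v-u_y(g(1))/\delta$ has no poles and is constant, and again $v\in V$. Applying $\ell$, we obtain
\begin{equation}\label{transfer}
R(y)=\sum_{g(w)=y}\frac{R(w)}{\delta(w)^2}.
\end{equation}

\emph{Step 3: loss of mass.} Let $dA$ be the Euclidean area element, and consider the measure $d\mu=|R(z)|\,|z|^{-2}dA$. It is positive on nonempty open sets. It is finite outside any neighborhood of the cycle, because $R(0)=R(\infty)=0$. The Jacobian of $g$ with respect to $|z|^{-2}dA$ is $|\delta|^2$. So \eqref{transfer}, the triangle inequality and a change of variables give
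\begin{equation}\label{mass}
\mu(E)\leq\mu(g^{-1}(E))\qquad\text{for every Borel set }E .
\end{equation}

Choose a small disk $\Delta$ around $0$ with $g(\Delta)\subset\Delta$, and a small disk $W$ around the zero $z=r$ with $g(W)\subset\Delta$. Let $U_\varepsilon$ be the union of the disks with centers $z_j$ and radii $\varepsilon|(g^j)'(z_0)|$, $0\leq j<p$. Since $\lambda\leq1$, Taylor's formula gives a constant $C>0$ such that $g(U_{\varepsilon-C\varepsilon^2})\subset U_\varepsilon$ for all small $\varepsilon$. The set $E=\wcom\setminus(\Delta\cup U_\varepsilon)$ has finite measure and contains $W$. Its preimage misses $\Delta$, $W$ and $U_{\varepsilon-C\varepsilon^2}$, so
\[
g^{-1}(E)\subset(E\setminus W)\cup L_\varepsilon,\qquad\text{where } L_\varepsilon=U_\varepsilon\setminus U_{\varepsilon-C\varepsilon^2}.
\]
Now \eqref{mass} gives $\mu(W)\leq\mu(L_\varepsilon)$. But $L_\varepsilon$ has area $O(\varepsilon^3)$, and $|R|=O(\varepsilon^{-2})$ on it. Letting $\varepsilon\to0$ yields $\mu(W)=0$, a contradiction.
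\end{proof}

\subsection{Shape of the tongues: proof of Theorem~A}

We have $\Lambda(2,0)=0$. Let $D$ be the connected component of $\{\Lambda<1\}\subset[2,\infty)\times\real$ which contains $(2,0)$.

\begin{lemma}\label{shape}
There are $r_*\in(2,3]$ and continuous functions $x_\pm:[2,r_*]\to\real$ such that
\[
D=\{(r,x):\ 2\leq r<r_*,\ x_-(r)<x<x_+(r)\},
\]
with $x_-<x_+$ on $[2,r_*)$ and $x_-(r_*)=x_+(r_*)=:x_*$. At $(r_*,x_*)$ we have $\Lambda=1$ and $\Lambda_x=0$.
\end{lemma}

\begin{proof}
Call a nondegenerate compact interval a \emph{window} at $r$ if $\Lambda(r,\cdot)\leq1$ on it, with equality at both ends. By Lemma~\ref{basic}(c), every zero of $\Lambda(r,\cdot)-1$ is either simple or a strict local minimum. So $\Lambda<1$ inside a window, and its ends are simple zeros. By the implicit function theorem, a window continues uniquely to a window at all nearby $r$.

By Lemma~\ref{basic}(b) there is a window at $r=2$ which contains $0$. Continue it to windows $[x_-(r),x_+(r)]$ over a maximal interval $[2,r_*)$. We have $r_*\leq3$, since $\Lambda\geq1$ for $r\geq3$. If $\Lambda(r_*,y)\neq1$, then $x_\pm(r)$ avoid $y+2\pi\ent$ for all $r$ close to $r_*$. Such $y$ are dense, so $x_\pm(r)$ have finite limits as $r\to r_*$. If the limits differed, they would bound a window at $r_*$ and we could continue further. So they have a common value $x_*$. Then $\Lambda(r_*,x_*)=1$ by continuity, and $\Lambda_x(r_*,x_*)=0$ by Rolle's theorem.

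The region between the two graphs is connected, relatively open and contained in $\{\Lambda<1\}$, and $\Lambda=1$ on its boundary. Hence it is $D$.
\end{proof}

\begin{lemma}\label{marked}
Let $M$ be the set of $(r,x)$ such that $\Lambda(r,x)<1$ and $e^{ix}$ is the marked point of its cycle under $g_{r,\Theta(r,x)}$. Then $M$ is the union of the translates $D+(0,2\pi n)$, $n\in\ent$. The zeros of $\Lambda$ in $M$ are the points $(2,2\pi n)$.
\end{lemma}

\begin{proof}
A compact connected subset of the immediate basin of an attracting periodic point stays in that basin under small perturbations. So for each $0\leq j<p$, the condition that $g^j(e^{ix})$ is marked is open. These $p$ conditions partition $\{\Lambda<1\}$, so $M$ is a union of components of $\{\Lambda<1\}$.

We have $\Lambda=0$ exactly when $r=2$ and the cycle contains the critical point $1$, which is then its marked point. This proves the last assertion, and shows that $M$ contains the translates of $D$.

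Suppose that the rest $M'$ of $M$ is not empty. It is $2\pi$-periodic in $x$, lies in $\{r<3\}$, and is open and closed in $\{\Lambda<1\}$. Hence $\Lambda|_{M'}$ attains its minimum. At a minimum point $\Lambda_x=0$, and either $r=2$ or $\Lambda_r=0$. Proposition~\ref{key} forces $\Lambda=0$ there, but $M'$ contains no zero of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{type}, $T_\tau$ is the image of $M$ under $(r,x)\mapsto re^{i\Theta(r,x)/3}$. Put $t_\pm(r)=\Theta(r,x_\pm(r))$. On $D$ we have $0<\Theta_x\leq1$, by \eqref{implicit} and $F_t\geq1$. So the image of $D$ is
\[
\Omega=\{re^{it/3}:\ 2\leq r<r_*,\ t_-(r)<t<t_+(r)\},
\]
and Lemma~\ref{basic}(b) gives
\[
0<t_+(r)-t_-(r)\leq x_+(r)-x_-(r)<2\pi\qquad(2\leq r<r_*).
\]
By Lemmas~\ref{marked} and~\ref{basic}(a), $T_\tau$ is the union of $\Omega$, $e^{2\pi i/3}\Omega$ and $e^{4\pi i/3}\Omega$. The last inequality shows that these three sets have disjoint closures. Each is homeomorphic to $[2,r_*)\times(0,1)$. This proves (a) and (c).

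The boundary of $\Omega$ consists of the two graphs $r\mapsto re^{it_\pm(r)/3}$, $2\leq r\leq r_*$, which meet only at $r=r_*$. This proves (d).

Finally, both critical points lie in the basin of the cycle that defines $T_\tau$. So a parameter of $T_\tau$ has a superattracting cycle in $\cercle$ if and only if it is the image of a zero of $\Lambda$ in $M$. These images are the three points $2e^{i(\Theta(2,0)-2\pi n)/3}$, one in each component. This proves (b).
\end{proof}

\section{Bifurcations near the tips: proof of Theorem~B}\label{tips}

At $(r_*,x_*)$ we have $\Lambda_{xx}>0$ by Lemma~\ref{basic}(c), and $\Lambda_r\neq0$ by Proposition~\ref{key}. In fact $\Lambda_r>0$, since $\Lambda(r_*,\cdot)\geq1$ near $x_*$ while $D$ accumulates on $(r_*,x_*)$ from $r<r_*$. So in a small rectangle around $(r_*,x_*)$ the function $\Lambda$ is strictly increasing in $r$ and strictly convex in $x$. In this rectangle, therefore,
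\begin{equation}\label{local}
\{\Lambda\leq1\}=\overline D .
\end{equation}

At the tip, $x_*$ is a triple fixed point of $F$, by Lemma~\ref{basic}(c). Fix a small disk $X\subset\com$ centered at $x_*$. For parameters near the tip, $F$ is holomorphic near $\overline X$ and has three fixed points in $X$, counted with multiplicity. They tend to $x_*$ as the parameter tends to the tip.

Suppose that such a parameter is not in $\overline{T_\tau}$. By \eqref{local}, every real fixed point in $X$ has multiplier greater than $1$. Two consecutive real fixed points cannot both have this property. So there is one real fixed point, of multiplier $\eta>1$, and a pair of simple conjugate ones, of multipliers $\rho$ and $\bar\rho$. The residue theorem gives
\[
\frac1{1-\eta}+2\operatorname{Re}\frac1{1-\rho}=\frac1{2\pi i}\int_{\partial X}\frac{dx}{x-F(x)} .
\]
As the parameter tends to the tip, the integral stays bounded and the first term tends to $-\infty$. Hence, close to the tip, $\operatorname{Re}\frac1{1-\rho}>\frac12$, which means $|\rho|<1$.

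Since $e^{ix_*}$ has exact period $p$ and $X$ is small, the two conjugate points belong to different cycles of $g$. Each of these attracting cycles attracts one of $c_\pm$, so the map is hyperbolic. \qed

\section{The extended fixed tongue: proof of Theorem~C}\label{extended}

Let $p=1$ and $k=0$, and allow all $r>1$. By \eqref{derivs}, $\Lambda=f'=3-\Pi$, where $\Pi=(r^2-1)/(r^2+1-2r\cos x)$ is a Poisson kernel, and $\Theta(r,x)=\int_0^x(\Pi-2)$. The fixed point is attracting if and only if $2<\Pi<4$, that is,
\[
\frac{r^2+3}{4r}<\cos x<\frac{3r^2+5}{8r}.
\]
In the strip $|x|<\pi$ these inequalities define a connected region which contains $D$. Its boundary in $\{r>1\}$ consists of two disjoint arcs. On the exterior one $\Lambda=1$ and $1<r\leq3$. On the interior one $\Lambda=-1$ and $1<r\leq5/3$. The extension of the component of $T_0$ through $a=2$ is the image of this region under $(r,x)\mapsto re^{i\Theta/3}$.

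On the interval $\{|x|<\pi:\Pi\geq2\}$ the function $\Theta(r,\cdot)$ is strictly increasing, and $|\Theta|<\int_0^\pi\Pi=\pi$. So the extension lies in the sector $|\arg a|<\pi/3$, and it is disjoint from its two rotated copies. Its boundary consists of the images of the two arcs, and these are disjoint.

Let $(r,x_0)$ lie on the interior arc. From $f'(x_0)=-1$ we get $f^2(x)=x+b(x-x_0)^{m+1}+\cdots$ with $b\neq0$ and $m\geq2$. Since $r<2$, both free critical orbits stay in $\cercle$. By Theorem~\ref{fatou}, every attracting direction is then real, so $m=2$ and $b<0$. Moreover, $(r,x)\mapsto(r,\Theta)$ is a local diffeomorphism at $(r,x_0)$, because $\Theta_x=2$ there. The gradient of $\Lambda$ does not vanish, because $\Pi_x\neq0$ for $0<|x|<\pi$ and $\Pi_r(r,0)\neq0$. So the multiplier passes through $-1$ with nonzero speed as the parameter crosses the arc transversally. Together with $b<0$, this is the hypothesis of the period doubling theorem \cite[Chapter~4]{Ku}: an attracting cycle of period two is born on the side where the fixed point is repelling. \qed

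\end{document}
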